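\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}

\title[Elliptic tubes as projections of convex sets]{A short proof of the $\C$-convexity and complete hyperbolicity of elliptic tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Alessandrini and Saracco: the elliptic tube over a properly convex domain of $\RP^n$ is $\C$-convex, and its Kobayashi distance is complete. Both properties follow from the Hahn--Banach theorem, applied to a convex set in $\C^{n+1}$ that projects onto the tube.
\end{abstract}

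\maketitle

\section{Introduction}

Lempert \cite{Le} associated with a set $D$ in real space a set $D^e$ in complex space, called its elliptic tube, by replacing each segment of $D$ with the complex disc having that segment as a diameter (see section \ref{sec:tubes}). The tube over a convex set need not be convex, but Lempert proved that it is linearly convex when $D\subset\RP^n$ is a properly convex domain. Alessandrini and Saracco \cite{AS} showed that in this case $D^e$ is $\C$-convex and complete Kobayashi-hyperbolic, as well as taut and hyperconvex. They also obtained $\C$-convexity for every open or compact convex base.

Their proof starts from Lempert's description of $D^e$ by quadratic inequalities and computes the dual complement of $D^e$. For a smooth base it then establishes the regularity of $\partial D^e$ at the non-real points, and applies the characterization of $\C$-convexity by tangent hyperplanes \cite[thm.~2.5.2]{APS}. A general base is exhausted by smooth ones. Completeness is taken from a theorem on arbitrary $\C$-convex domains \cite{NS}. The implication needed is also in \cite[prop.~3]{NPZ}, where the proof uses the linear convexity of such domains, the theorem that projections preserve $\C$-convexity \cite[thm.~2.3.6]{APS}, and the Riemann mapping theorem.

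The same sets occur under another name in complex Perron--Frobenius theory. The canonical complexification of a real cone $C$, introduced by Rugh \cite[sect.~5]{Ru}, can be written as $\C^*(C+iC)$, and proposition \ref{prop:cone} below is this formula in the language of tubes. Combined with the projection theorem just quoted, it would already give $\C$-convexity. The closest earlier work is that of Dubois \cite{Du}. For a class of cones containing Rugh's, he derives a description by quadratic inequalities, writes the complement of a line section as a union of discs and half-planes, and shows that the interior of the section is simply connected. In substance, then, the $\C$-convexity statement is already in his paper. Two further ideas used below appear in \cite[sect.~2]{Du}: parametrizing the complement of a section by linear forms, and using quotients of such forms to prove completeness, in his case of a projective metric. Our estimate of the Kobayashi distance by an affine function vanishing at a boundary point follows the scheme of \cite{Ba} and \cite{NPZ}.

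The simplification proposed here is to work only with the linear forms whose real part is positive on $C+iC$. They form a convex cone, and this one fact gives both halves of the theorem. Since the cone is connected, so is the complement of $D^e$ in each line. Since it is stable under addition, a quotient of two of its elements omits the negative real axis on $D^e$, so that a square root replaces the Riemann map. We need no quadratic inequalities, no boundary regularity, no approximation and no theorem about $\C$-convex sets.

Section \ref{sec:proj} contains the separation argument, and section \ref{sec:tubes} exhibits the tube as the projection of a convex set. The theorem of Alessandrini and Saracco is proved in section \ref{sec:main}. In section \ref{sec:manifolds} we recover its application to convex real projective manifolds. The results of \cite{AS} on dual complements, boundary regularity and tangent bundles are neither used nor reproved.

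\section{Projections of convex sets and $\C$-convexity}\label{sec:proj}

Throughout, $n\geq1$, convex sets are assumed non-empty, and $\pi:\C^{n+1}\setminus\{0\}\to\CP^n$ is the projection.

A set $E\subset\CP^n$ is \textbf{$\C$-convex} if, for every complex projective line $L$, the set $L\cap E$ is connected (possibly empty) and the set $L\setminus E$ is connected and non-empty. The connectedness of $L\setminus E$ is often expressed, as in \cite{AS}, by calling $L\cap E$ simply connected. For open sets this is the classical criterion for a domain of the Riemann sphere to be simply connected. For compact sets it is the customary meaning of the term in this subject.

We use the Hahn--Banach theorem in the following form: if an open or compact convex subset of a finite dimensional real vector space does not contain $0$, then some linear form is positive on it.

Let $B\subset\C^{n+1}\setminus\{0\}$ be convex, and either open or compact. Put
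$$B^+=\{f:\C^{n+1}\to\C \text{ complex linear}\ |\ \Re f>0 \text{ on } B\}.$$
Every real linear form $\lambda$ on $\C^{n+1}$ is the real part of a complex linear one, namely $f(w)=\lambda(w)-i\lambda(iw)$. Hence $B^+$ is non-empty, and it is clearly a convex cone.

\begin{lemma}\label{lem:sep}
A point $\pi(z)$ lies outside $\pi(B)$ if and only if $f(z)=0$ for some $f\in B^+$.
\end{lemma}
\begin{proof}
The first condition means that $\C z\cap B=\emptyset$, which clearly follows from the second. Conversely, if $\C z\cap B=\emptyset$, the image of $B$ in $\C^{n+1}/\C z$ is an open or compact convex set not containing $0$. So there is a real linear form $\lambda$ on $\C^{n+1}$ that vanishes on $\C z$ and is positive on $B$. Take $f(w)=\lambda(w)-i\lambda(iw)$.
\end{proof}

The next statement is a special case of the projection theorem \cite[thm.~2.3.6]{APS}, which the lemma allows us to prove directly.

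\begin{proposition}\label{prop:proj}
The set $\pi(B)$ is $\C$-convex.
\end{proposition}
\begin{proof}
It is enough to consider a line $L$ that meets $\pi(B)$. Write $L=\pi(W\setminus\{0\})$, where $W$ is a complex plane with a basis $p,q$ such that $p\in B$. Then $L\cap\pi(B)=\pi(W\cap B)$.

Each $f\in B^+$ satisfies $f(p)\neq0$, so it has exactly one zero on $L$, the point $\pi(f(q)p-f(p)q)$. By lemma \ref{lem:sep},
$$L\setminus\pi(B)=\{\pi(f(q)p-f(p)q)\ |\ f\in B^+\}.$$
Thus $L\cap\pi(B)$ and $L\setminus\pi(B)$ are continuous images of the non-empty convex sets $W\cap B$ and $B^+$. Both are therefore connected and non-empty.
\end{proof}

\section{Elliptic tubes and convex cones}\label{sec:tubes}

An open or compact set $D\subset\RP^n$ is \textbf{convex} if it is a convex subset of some affine chart. An open convex set is \textbf{properly convex} if the chart can be chosen so that the set is bounded in it. (These usual definitions are equivalent to the ones in terms of lines adopted in \cite{AS}; see \cite[sect.~1.3]{APS}.) We fix such a chart and take real coordinates in which it is $\{x_0\neq0\}$. We identify it with the hyperplane $\{x_0=1\}\subset\R^{n+1}$, and the corresponding chart of $\CP^n$ with $\{z_0=1\}\subset\C^{n+1}$.

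For $u,v\in D$, the closed disc with diameter $[u,v]$ is
$$[u,v]^e=\{\pi(\alpha u+\beta v)\ |\ (\alpha,\beta)\in\C^2\setminus\{0\},\ \Re(\alpha\bar\beta)\geq0\}.$$
Its real points are those of $[u,v]$, and it reduces to a point when $u=v$. The \textbf{elliptic tube} over $D$ is
$$D^e=\bigcup_{u,v\in D}[u,v]^e.$$
The construction commutes with real projective transformations, and $D^e\cap\RP^n=D$.

Let $C=\{su\ |\ s>0,\ u\in D\}\subset\R^{n+1}$ be the convex cone over $D$.

\begin{proposition}[cf.\ {\cite[sect.~5]{Ru}}]\label{prop:cone}
$D^e=\pi(C+iC)$.
\end{proposition}
\begin{proof}
An element of $C+iC$ has the form $su+itv$ with $s,t>0$ and $u,v\in D$. It projects into $[u,v]^e$, because $\Re(s\cdot\overline{it})=0$.

Conversely, take a point $\pi(\alpha u+\beta v)$ of $[u,v]^e$. The condition $\Re(\alpha\bar\beta)\geq0$ says that $\alpha$ and $\beta$ lie in a closed sector of angle $\pi/2$. After multiplying both by a number of modulus one, we may assume that their real and imaginary parts are non-negative. Then $\alpha u+\beta v=x+iy$ with $x,y\in C\cup\{0\}$, not both zero. If neither is zero we are done. Otherwise the point equals $\pi(x+ix)$ with $x\in C$, or $\pi(y+iy)$ with $y\in C$.
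\end{proof}

\begin{corollary}\label{cor:bounded}
If $D$ is open and properly convex, then $D^e$ is a bounded domain in the chart $\{z_0=1\}$.
\end{corollary}
\begin{proof}
The set $C+iC$ is open and convex, so its projection is open and connected. In the chart, $\pi(su+itv)$ is the vector $(su+itv)/(s+it)$, whose norm is at most $\|u\|+\|v\|$.
\end{proof}

\section{$\C$-convexity and complete hyperbolicity of elliptic tubes}\label{sec:main}

\begin{theorem}\label{thm:cconvex}
The elliptic tube over an open or compact convex set $D\subset\RP^n$ is $\C$-convex.
\end{theorem}
\begin{proof}
If $D$ is open, let $B=C+iC$, an open convex set. If $D$ is compact, let
$$B=\{(1-t)u+itv\ |\ u,v\in D,\ 0\leq t\leq1\},$$
which is compact and is the convex hull of $D\cup iD$. In both cases $z_0\neq0$ on $B$, and $\pi(B)=D^e$ by proposition \ref{prop:cone} (in the second case, the values $t=0,1$ only give points of $D\subset D^e$). Now apply proposition \ref{prop:proj}.
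\end{proof}

For the rest of the paper $D$ is open and properly convex, and we regard $D^e$ as a bounded domain in $\{z_0=1\}\cong\C^n$.

\begin{lemma}\label{lem:slit}
For every $a\in\partial D^e$ there is a complex affine function $F_a$ such that
$$F_a(a)=0,\qquad F_a(D^e)\subset\C\setminus(-\infty,0].$$
\end{lemma}
\begin{proof}
Let $B=C+iC$. Since $a\notin D^e=\pi(B)$, lemma \ref{lem:sep} gives $f\in B^+$ with $f(a)=0$. The coordinate $z_0$ also belongs to $B^+$. Hence, for every $t\geq0$, the form $f+tz_0$ belongs to $B^+$ and so has no zero on $D^e$. The restriction of $f$ to $\{z_0=1\}$ is the required function.
\end{proof}

Let $k_X$ denote the Kobayashi pseudodistance of a complex manifold $X$, and let $\Delta$ be the unit disc. We need only the first properties of $k_X$ (see \cite{Ko}). Holomorphic maps do not increase it; $k_\Delta$ is the Poincar\'e distance, normalized by $\tanh k_\Delta(0,\zeta)=|\zeta|$; and on a bounded domain it is a distance inducing the usual topology.

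\begin{theorem}\label{thm:complete}
For a properly convex open set $D\subset\RP^n$, the closed balls of $k_{D^e}$ are compact. In particular $D^e$ is complete Kobayashi-hyperbolic.
\end{theorem}
\begin{proof}
Let $a\in\partial D^e$. By lemma \ref{lem:slit}, the principal square root of $F_a$ is holomorphic on $D^e$ and has positive real part. Hence
$$h_a=\frac{1-\sqrt{F_a}}{1+\sqrt{F_a}}$$
maps $D^e$ holomorphically into $\Delta$, and $h_a(z)\to1$ as $z\to a$. For any fixed $p\in D^e$ it follows that
$$k_{D^e}(p,z)\ \geq\ k_\Delta(h_a(p),h_a(z))\ \longrightarrow\ \infty\qquad\text{as } z\to a.$$
So a closed ball centred at $p$ accumulates at no point of $\partial D^e$. It is then closed and bounded in $\C^n$, hence compact.
\end{proof}

The functions $F_a$ and $h_a$ also give the two remaining properties, by standard arguments. A domain $X$ is \textbf{taut} if every sequence of holomorphic maps $\Delta\to X$ has a subsequence that either converges locally uniformly to a map into $X$ or diverges compactly. A bounded domain is \textbf{hyperconvex} if it carries a negative continuous plurisubharmonic function tending to $0$ at the boundary.

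\begin{corollary}
The elliptic tube over a properly convex open set is taut and hyperconvex.
\end{corollary}
\begin{proof}
Let $\varphi_j:\Delta\to D^e$ be holomorphic. By Montel's theorem, a subsequence converges locally uniformly to a map $\varphi:\Delta\to\overline{D^e}$. Suppose that $\varphi$ takes a value $a\in\partial D^e$. Then $F_a\circ\varphi$ has a zero while the functions $F_a\circ\varphi_j$ have none, so $F_a\circ\varphi\equiv0$ by Hurwitz's theorem. Thus $\varphi(\Delta)\subset\partial D^e$, and the subsequence diverges compactly. This proves tautness.

Now fix $p\in D^e$ and put
$$\psi(z)=\sup\{|h(z)|\ :\ h:D^e\to\Delta\text{ holomorphic},\ h(p)=0\}.$$
By the Cauchy estimates these functions $h$ are locally equicontinuous. So $\psi$ is a continuous supremum of plurisubharmonic functions, and is itself plurisubharmonic. Moreover $\psi(z)\leq\tanh k_{D^e}(p,z)<1$. Composing $h_a$ with an automorphism of $\Delta$ that sends $h_a(p)$ to $0$, we see that $\psi(z)\to1$ as $z\to a$, for every $a\in\partial D^e$. The function $\psi-1$ has the required properties.
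\end{proof}

\section{Complete hyperbolicity of complexified projective manifolds}\label{sec:manifolds}

A \textbf{convex real projective manifold} is a quotient $M=D/\Gamma$, where $D$ is open and properly convex and $\Gamma\subset PGL_{n+1}(\R)$ acts on $D$ freely and properly discontinuously. The group $\Gamma$ acts on $D^e$ by biholomorphisms, hence by isometries of $k_{D^e}$. Following \cite{AS}, we call $M^e=D^e/\Gamma$ the \textbf{complexification} of $M$. Both statements below are due to Alessandrini and Saracco \cite[sect.~5]{AS}. The compactness of balls lets us prove the first without using the automorphism group of $D^e$.

\begin{proposition}\label{prop:action}
The group $\Gamma$ acts freely and properly discontinuously on $D^e$.
\end{proposition}
\begin{proof}
Fix $p\in D$. A compact set $A\subset D^e$ lies in a ball of some radius $r$ about $p$. If $\gamma A\cap A\neq\emptyset$, then $\gamma p$ belongs to $\{x\in D\ |\ k_{D^e}(p,x)\leq2r\}$. This set is compact by theorem \ref{thm:complete}, because $D$ is closed in $D^e$. Since the action on $D$ is properly discontinuous, there are only finitely many such $\gamma$.

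In particular, an element $\gamma$ fixing a point of $D^e$ has finite order $m$. Represent it by a real matrix $T$ with $|\det T|=1$ and $TC=C$. Then $T^m$ is a positive multiple of the identity, hence the identity. So $T$ fixes the vector $p+Tp+\dots+T^{m-1}p\in C$. Thus $\gamma$ fixes a point of $D$, and $\gamma=1$.
\end{proof}

\begin{corollary}
The complexification $M^e$ is a complete Kobayashi-hyperbolic manifold.
\end{corollary}
\begin{proof}
By proposition \ref{prop:action}, $D^e\to M^e$ is a holomorphic covering of complex manifolds. The base of such a covering is complete hyperbolic if and only if the total space is \cite[thm.~3.2.8]{Ko}, so theorem \ref{thm:complete} applies.
\end{proof}

\end{document}
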